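\documentclass{amsart}
\usepackage{amsmath,amssymb}

\title[Geometrically infinite limits]{Constructing geometrically infinite limits by means of the Crofton formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\H{\mathbf{H}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\G{\Gamma}
\def\len{\mathrm{length}}
\def\Fr{\operatorname{Fr}}
\def\tM{\tilde{M}}

\keywords{Kleinian group, deformation space, Masur domain, Crofton formula}
\begin{document}

\begin{abstract}
Let $G$ be a convex cocompact Kleinian group, and let each boundary component of its Kleinian manifold carry either a marked conformal structure or a maximal connected measured lamination in the Masur domain.
Ohshika proved that some algebraic limit of quasi-conformal deformations of $G$ has the same topological type as $G$, has the given conformal structures at infinity, and does not realise the given laminations.
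We give a short proof of this theorem.
Convergence is obtained without $\R$-trees: we pull a random geodesic disc back to the universal cover, and compare the Crofton formula with a linear isoperimetric inequality.
\end{abstract}
\maketitle

\section{Introduction}
For a Kleinian group $G$, let $AH(G)$ be the space of conjugacy classes of its faithful discrete representations into $PSL_2\C$, and $QH(G)$ the subspace of quasi-conformal deformations.
When $G$ is convex cocompact, $QH(G)$ is open and is described by the conformal structures at infinity.
A basic problem about its boundary is to produce groups in which some of these conformal structures are replaced by prescribed laminations.
Ohshika \cite{Oh} solved this problem for maximal and connected laminations, allowing compressible boundary.

The central difficulty is to make a sequence of quasi-conformal deformations converge.
In \cite{Oh}, the group is decomposed along the characteristic compression body.
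The compression bodies are handled by the theorem of Kleineidam--Souto \cite{KS}.
The other pieces are handled by Morgan--Shalen theory \cite{MS}, Skora's theorem \cite{Sk} and the efficiency of pleated surfaces \cite{Th2}.
The limit is then identified using Otal's thesis \cite{Ot}, the memoir \cite{OhM} and Canary's covering theorem \cite{Ca}.
More general convergence theorems were later proved by Lecuire \cite{LeM} and Kim--Lecuire--Ohshika \cite{KLO}, and more general existence theorems by Ohshika \cite{OhR} and Namazi--Souto \cite{NS}.
These also rest on the analysis of small actions on $\R$-trees; see the survey \cite{LeS}.

The purpose of this paper is to prove Ohshika's theorem directly, using none of those results.
The convergence argument treats compressible and incompressible boundary at once.
It uses discreteness only to know that an equivariant map is proper and to integrate over a fundamental domain.
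The statement is as follows.

\begin{thm}[Ohshika]
\label{main}
Let $G$ be a non-elementary, torsion-free, geometrically finite Kleinian group without parabolic elements, and let $S_1,\dots,S_m$ be the boundary components of $M=(\H^3\cup\Omega_G)/G$.
Let $1\le p\le m$.
For $j\le p$, let $\lambda_j$ be a maximal and connected measured lamination in the Masur domain of $S_j$, and for $j>p$, let $m_j$ be a marked conformal structure on $S_j$.
If $M\cong S_1\times I$ and $p=2$, assume that the supports of $\lambda_1$ and $\lambda_2$ are not homotopic in $M$.
If $M$ is a twisted $I$-bundle over a closed non-orientable surface, assume that the support of $\lambda_1$ is not that of a lift of a measured lamination on this surface.

Then the boundary of $QH(G)$ in $AH(G)$ contains a geometrically infinite group $(\G,\psi)$ such that the following hold.
\begin{enumerate}
\item $\H^3/\G$ is the interior of a compact $3$-manifold $M'$.
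\item There is a homeomorphism $f:M\to M'$ inducing $\psi$ up to conjugacy.
\item For $j>p$, the end facing $f(S_j)$ is geometrically finite, with marked conformal structure $f_*(m_j)$ at infinity.
\item For $j\le p$, the lamination $f(\lambda_j)$ is unrealisable in $\H^3/\G$.
\item If $G$ is not free, then $\G$ has no parabolic elements, and the end facing $f(S_j)$ is geometrically infinite for every $j\le p$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item In the twisted case, \cite{Oh} words the hypothesis as saying that $\lambda_1$ is not a lift, and uses it in \S5 as the above condition on supports.
It has to be read in this way, since the conclusions depend only on the supports.
\item The one deep theorem which we quote is the tameness theorem.
It gives conclusion (1), and it plays no part in the proof of convergence.
Ohshika appeals to it when $G$ is free, whereas we use it for every $G$.
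\item For free $G$ it is also true that $\G$ has no parabolic elements \cite{NS,OhR}.
This is not part of Theorem \ref{main}, and we do not prove it.
\end{enumerate}
\end{rem}

Here is an outline of the proof.
Given a deformation of $G$, map the universal cover $\tM$ equivariantly to $\H^3$ with straight simplices, and pull back a geodesic disc $\Delta$ of radius $1$.
The result is a compact surface in $\tM$, and we average over all positions of $\Delta$.
The part of its boundary coming from $\partial\Delta$ is short on average, because geodesic triangles have area at most $\pi$.
The part lying on $\partial\tM$ has small algebraic intersection with curves approximating the $\lambda_j$, provided that these curves are short in the deformation.
An isoperimetric inequality, proved in \S3, then allows us to replace the surface by one of small area.
Hence its average intersection with any fixed loop is bounded.
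By the Crofton formula, this average is the translation length of the loop up to a bounded error.
This is carried out in \S4.
In \S5 we show that pleated surfaces near the $\lambda_j$ leave every compact subset of the limit, and we identify the limit by computing degrees.

To our knowledge the averaging argument is new, but several ingredients are not.
Bounding the areas of straight triangles, and of an annulus between a polygon and a closed geodesic, goes back to Thurston \cite{Th1,Th2} and Bonahon \cite{Bo}; the annulus is also central in \cite{KLO}.
The surgery in Lemma \ref{qg} is Otal's \cite{Ot}.
Lemma \ref{inj} is close to results of Otal \cite{Ot} and Lecuire \cite{LeP}, and it takes the place of Thurston's uniform injectivity theorem.
The estimate for triangles in Proposition \ref{fill} is of the kind used in bounded cohomology, as in Barge--Ghys \cite{BG}.
In \S5, Lemma \ref{conf} is Abikoff's argument \cite{Ab}, Lemma \ref{unreal} is an openness argument like that of Minsky \cite{Mi}, and Lemma \ref{exit} is a case of the dichotomy of Thurston and Otal.
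The final appeal to Waldhausen's theorem follows \cite{Oh}.

\section{Preliminaries}
We keep the notation of Theorem \ref{main}.
After replacing $G$ by a quasi-conformal deformation, we may assume that the conformal structure of $S_j$ is $m_j$ for $j>p$.
Let $\Lambda$ be the limit set of $G$, so that $\tM=\H^3\cup\Omega_G$ and $\partial\tM=\Omega_G$.
Put $\partial_1M=\bigcup_{j\le p}S_j$ and $\partial_0M=\bigcup_{j>p}S_j$, and write $\partial_1\tM$ and $\partial_0\tM$ for their preimages.

Fix a Riemannian metric on $M$ which is hyperbolic on $\partial M$.
We denote length in this metric by $|\cdot|$, and the injectivity radius of $\partial M$ by $r$.
The space $\tM$ is Gromov hyperbolic with boundary $\Lambda$.
We use the Morse lemma and the local-to-global principle for quasi-geodesics freely \cite{BH}.
For a representation $\phi$, the translation length of $\phi(g)$ is denoted by $\len_\phi(g)$.
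The letter $C$ stands for constants which depend only on the fixed data and may change from line to line.

A \emph{meridian} is an essential simple closed curve on $\partial M$ bounding a disc in $M$.
The \emph{Masur domain} of $S_j$ consists of the measured laminations having positive intersection number with every non-zero limit of weighted disjoint unions of meridians.
A lamination on $S_j$ is \emph{realisable} if some pleated surface in the given homotopy class maps its leaves to geodesics.

As $\lambda_j$ is maximal and connected, it is minimal, it has no closed leaves, and its complementary regions are ideal polygons.
A non-zero measured lamination $\nu$ on $S_j$ with $i(\nu,\lambda_j)=0$ has the same support as $\lambda_j$.
Choose simple closed geodesics $\gamma_{j,n}$ converging to the support of $\lambda_j$ in the Hausdorff topology \cite[\S I.4.2]{CEG}, and put $w_{j,n}=1/|\gamma_{j,n}|$, which tends to $0$.
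A subsequence of $w_{j,n}\gamma_{j,n}$ converges to a measured lamination with the same support as $\lambda_j$.
Only the supports matter in Theorem \ref{main}, so we may assume that
\[
w_{j,n}\gamma_{j,n}\longrightarrow\lambda_j .
\]
Transverse measure always refers to $\lambda=\sum_j\lambda_j$ or to its lift.

Besides textbook material, we use the following facts.
\begin{enumerate}
\item[(A)] The stabiliser $G_P$ of a component $P$ of $\Omega_G$ is non-elementary and convex cocompact, with limit set $\Fr P$ \cite[Proposition 7.1]{Mo}.
If $P$ is simply connected, it is therefore quasi-isometrically embedded in $\tM$, and its circle at infinity is the Jordan curve $\Fr P$.
For two components, $G_P\cap G_{P'}$ is finitely generated, with limit set $\Fr P\cap\Fr P'$ \cite{SS}.
If $P\neq P'$ and $\Fr P=\Fr P'$, then $\Omega_G=P\cup P'$ and $M$ is an $I$-bundle over a closed surface, since a finitely generated group with two invariant components is quasi-Fuchsian \cite{Ma}.
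\item[(B)] A sequence in $AH(G)$ along which each element of $G$ has bounded translation length has a convergent subsequence \cite[\S1.4]{CS}, \cite{Jo}.
\item[(C)] If a sequence $\sigma_n$ is unbounded in the Teichm\"uller space of a closed surface, then, along a subsequence, there are $t_n\to0$ and a measured lamination $\nu\ne0$ such that $t_n\len_{\sigma_n}(\mu_n)\to i(\nu,\mu)$ whenever $\mu_n\to\mu$ \cite{BoC}.
\item[(D)] A hyperbolic $3$-manifold with finitely generated fundamental group is the interior of a compact manifold \cite{Ag,CG}, and has finitely many cusps \cite{Su}.
\item[(E)] Let $N\cong S\times\R$ be a hyperbolic $3$-manifold, with $S$ closed.
If the geodesic representatives of two sequences of simple closed curves on $S$ tend to the same end, and this end contains no cusps, then any projective limits of the two sequences have intersection number $0$.
This is the uniqueness of the ending lamination \cite[\S9.3]{ThN}, \cite{Bo}.
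\item[(F)] A homotopy equivalence between compact orientable irreducible $3$-manifolds which restricts to a homeomorphism between their non-empty boundaries is homotopic, relative to the boundary, to a homeomorphism \cite{Wa}, \cite[Theorem 13.6]{He}.
\end{enumerate}

\section{Geodesics almost parallel to the laminations}
This section concerns only the fixed manifold $M$.
A \emph{line} is a complete geodesic in $\partial_1\tM$ which crosses no leaf of the lift of $\lambda$.
Thus it is a leaf or a diagonal of a complementary polygon.
Its projection to $S_j$ is simple and not closed, and each half of the projection accumulates exactly on the support of $\lambda_j$.

A geodesic or geodesic segment in $\partial_1\tM$ is called \emph{$\eta$-parallel} if each of its subsegments of length at most $r$ has transverse measure at most $\eta$.
Compactness of $M$ gives the following principle.
\begin{enumerate}
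\item[$(*)$] Suppose that $s_n$ is $\eta_n$-parallel with $\eta_n\to0$, and that the distance along $s_n$ from $x_n\in s_n$ to its ends tends to $\infty$.
After translating by $G$ and taking a subsequence, the pointed geodesics $(s_n,x_n)$ converge to a pointed line.
\end{enumerate}

\begin{lem}
\label{qg}
There is $\eta_0>0$ such that the $\eta_0$-parallel geodesics and segments are uniform quasi-geodesics in $\tM$.
Every loop in $\partial_1\tM$ of transverse measure less than $\eta_0$ is null-homotopic in $\partial\tM$.
\end{lem}

\begin{proof}
By $(*)$ and the local-to-global principle, the first assertion need only be proved for lines.
Over an incompressible $S_j$ it follows from (A).

Suppose that $S_j$ is compressible, and let $\kappa$ be the infimum of $i(\mu,\lambda)$ over its meridians $\mu$.
Then $\kappa>0$, for otherwise a limit of the laminations $\mu/|\mu|$ would violate the definition of the Masur domain.
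Fix a geodesic meridian $\mu$ with $i(\mu,\lambda)<2\kappa$, bounding a disc $D$.
Each lift of $D$ separates $\tM$.
So a line which met a lift of $\mu$ twice would contain an arc with both ends on one lift and with interior disjoint from all the lifts.
The projection of this arc forms a simple closed curve with each of the two arcs into which its ends cut $\mu$.
These two curves are null-homotopic in $M$, and they are essential in $S_j$ because geodesics form no bigons.
They are therefore meridians whose intersection numbers with $\lambda$ add up to less than $2\kappa$, which is impossible.

Thus a line meets each lift of $D$ at most once.
Every line over $S_j$ crosses lifts of $\mu$, and by compactness it does so in every subsegment of a certain fixed length.
As the lifts of $D$ are a definite distance apart, lines are uniform quasi-geodesics.

Finally, an essential loop of measure less than $\eta_0$ would straighten to an $\eta_0$-parallel closed geodesic in $\partial\tM$.
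Traversed infinitely often, this is not a quasi-geodesic.
\end{proof}

In particular every line has two distinct endpoints in $\Lambda$.
The hypotheses on $I$-bundles are needed for the next lemma.

\begin{lem}
\label{inj}
Distinct lines have distinct pairs of endpoints.
\end{lem}

\begin{proof}
Suppose that $l\neq l'$ have the same endpoints.
They are a bounded Hausdorff distance apart in $\tM$.
Hence, whenever translates of $l$ converge to a leaf $k$, the corresponding translates of $l'$ subconverge to a line with the same endpoints as $k$.

\smallskip
\emph{Case 1: one of the two lines lies over a compressible $S_j$.}
Let $\mu$ and $D$ be as in the preceding proof.
Both lines cross, once each, the boundaries $\tilde\mu_i$ $(i\in\Z)$ of those lifts of $D$ which separate the two endpoints.
Let $\delta_i$ be the smaller of the transverse measures of the two arcs of $\tilde\mu_i$ between $l$ and $l'$, and put $\epsilon=\eta_0/2$.

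Two such arcs of measure less than $\epsilon$ form, together with segments of $l$ and $l'$, a loop which is null-homotopic in $\partial\tM$ by Lemma \ref{qg}.
If such arcs occurred for arbitrarily large positive and negative $i$, suitable lifts of $l$ and $l'$ to $\H^2$ would have the same endpoints, giving $l=l'$.
So $\delta_i\ge\epsilon$ either for all large $i$ or for all large $-i$.
This has two consequences.

First, only finitely many lines over $S_j$ share a given pair of endpoints.
Indeed, for any finite set of them and for large $i$, their crossing points in $\tilde\mu_i\times\tilde\mu_{-i}$ are pairwise $\epsilon$-separated with respect to transverse measure.
This bounds their number in terms of $i(\mu,\lambda)/\epsilon$.

Secondly, fix a lift $\tilde\mu$.
Every leaf $k$ crossing $\tilde\mu$ is a limit of translates of the half of $l$ on which $\delta_i\ge\epsilon$.
Therefore $k$ has a \emph{partner}: a leaf $k'$ with the same endpoints, such that both arcs of $\tilde\mu$ between $k$ and $k'$ have measure at least $\epsilon$.

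Take such leaves $k,k'$ and an arc $I\subset\tilde\mu$ between them.
The two leaves and their endpoints form a Jordan curve $J\subset S^2_\infty$, which crosses $\tilde\mu$ exactly at $\partial I$.
Uncountably many leaves cross the middle third of $I$, where thirds are taken with respect to transverse measure.
So one of them, $k_1$, does not have the same pair of endpoints as $k$.
If its partner $k_1'$ crossed $\tilde\mu$ outside $I$, then $k_1$ and $k_1'$ would lie on different sides of $J$.
Their two common endpoints would then lie in $J\cap\Lambda$, and would be those of $k$.
Hence $k_1$ and $k_1'$ bound a subarc of $I$, whose measure is at least $\epsilon$ and at most two thirds of that of $I$.
Repeating this, we reach a contradiction.

\smallskip
\emph{Case 2: $l$ and $l'$ lie in simply connected components $P$ and $P'$.}
By (A), $P\neq P'$.
Translating by $G_P$, we see that every leaf in $P$ has both endpoints on the frontier of some component other than $P$.

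Suppose that $\Fr P\not\subset\Fr P'$, and let $(\xi,\zeta)$ be an interval of $\Fr P$ complementary to $\Fr P\cap\Fr P'$.
The latter set has at least two points and is the limit set of a finitely generated subgroup of $G_P$.
So the geodesic in $P$ from $\xi$ to $\zeta$ covers a closed geodesic, and is crossed by a leaf $k$.
Let $P''\ne P$ be a component whose frontier contains the endpoints of $k$.
Join $\xi$ to $\zeta$ through $P'$, and join the endpoints of $k$ through $P''$.
These two arcs lie in the disc $S^2_\infty\setminus P$ and have linked ends, so they meet, and $P''=P'$.
This is absurd, since $k$ has an endpoint in $(\xi,\zeta)$.

The Jordan curves $\Fr P$ and $\Fr P'$ therefore coincide, and $M$ is an $I$-bundle by (A).
When $P$ is identified with $P'$ along the fibres, $l$ and $l'$ become isotopic.
In the product case it follows that $p=2$ and that the two supports are homotopic.
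In the twisted case it follows that the support of $\lambda_1$ is invariant under the covering involution $\iota$, so that it is the support of the lift $\lambda_1+\iota\lambda_1$.
Both possibilities were excluded.
\end{proof}

\begin{lem}
\label{proper}
Fix $j\le p$ and $g\in G$, possibly trivial.
For $n$ in an infinite set of indices, let $a_n$ be a simple closed geodesic on $S_j$ which is freely homotopic in $M$ to a power of $g$.
Then
\[
\liminf_{n\to\infty}\ \frac{i(a_n,\gamma_{j,n})}{|a_n|\,|\gamma_{j,n}|}>0 .
\]
\end{lem}

\begin{proof}
Otherwise a subsequence of $a_n/|a_n|$ converges to a measured lamination with the same support as $\lambda_j$.
Any Hausdorff limit of this subsequence is a lamination containing that support, so the $a_n$ are $\eta_n$-parallel with $\eta_n\to0$.
By Lemma \ref{qg}, $g\neq1$, and the lifts of $a_n$ stay uniformly close to translates of the axis of $g$.
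These translates form a locally finite family.
By $(*)$, some line $l$ has its endpoints fixed by a conjugate $g'$ of $g$.
Lemma \ref{inj} gives $g'l=l$, which is impossible since $l$ does not project to a closed curve.
\end{proof}

We come to the isoperimetric inequality.
For a Lipschitz $1$-cycle $z$ in $\tM$, let $A(z)$ be the infimum, over Lipschitz $2$-chains with boundary $z$, of the area of the part lying in the \emph{interior} of $\tM$.
The function $A$ is subadditive, vanishes on cycles which bound in $\partial\tM$, and is bounded on loops of bounded length.

\begin{prop}
\label{fill}
There is $\eta\in(0,\eta_0]$ with the following property.
If a $1$-cycle $z$ is a sum of $k$ paths, each of which has length at most $1$ or is an $\eta$-parallel segment, then $A(z)\le Ck$.
\end{prop}

\begin{proof}
We construct a system of paths in $\tM$ which spans triangles of bounded area and which follows the lines along $\partial\tM$.

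Let $X$ be the convex hull of $\Lambda$, and $u:\tM\to X$ the nearest point retraction, an equivariant quasi-isometry.
For an $\eta_0$-parallel geodesic or segment $s$, let $s^*\subset X$ be the geodesic with the same ends as $u(s)$.
By Lemma \ref{qg}, there is a uniform $R$ such that $s^*$ lies within distance $R-1$ of $u(s)$.
For $b\in s^*$, let $\pi_s(b)\in s$ be the centre of mass, along $s$, of the weight $\max\{0,R-d(b,u(\cdot))\}$.
This point depends continuously on $s$ and $b$, and its image under $u$ is a bounded distance from $b$.

Let $Y$ be the projectivised tangent bundle of $\H^3$.
Let $E\subset Y$ be the set of directions tangent to the geodesics $l^*$, where $l$ ranges over all lines.
By Lemma \ref{inj}, a direction $v\in E$, based at $b$ say, determines $l$.
By compactness, $E$ is closed and $l$ depends continuously on $v$.
So $v\mapsto\pi_l(b)$ is a continuous equivariant map $E\to\partial\tM$.
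Extend it equivariantly to a neighbourhood of $E$ with values in the manifold $\partial\tM$, and approximate it there by a smooth map.
Then shrink the neighbourhood and extend over $Y$, using the contractibility of $\tM$.
We obtain an equivariant, locally Lipschitz map $\Phi:Y\to\tM$ which sends an open neighbourhood $U$ of $E$ into $\partial\tM$, such that on $E$ the point $\Phi(v)$ is within $r/2$ of $\pi_l(b)$ in $\partial\tM$.
Since $X/G$ is compact, $\Phi$ is Lipschitz on the part of $Y$ over $X$.

For $x,y\in\tM$, lift the segment $[u(x),u(y)]$ to $Y$ by its tangent directions and apply $\Phi$.
Join the ends of the resulting path to $x$ and $y$ by shortest paths, which have bounded length.
Call the result $Q(x,y)$.
If $u(x)=u(y)$, just take a shortest path.
We claim that
\begin{align}
A\bigl(Q(o,x)+Q(x,y)-Q(o,y)\bigr)&\le C\quad\text{for all }o,x,y,\label{tri}\\
A\bigl(s-Q(x,y)\bigr)&\le C\quad\text{for each path $s$ of $z$, from $x$ to $y$.}\label{side}
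\end{align}
Fixing $o$ and summing both inequalities over the $k$ paths of $z$ proves the proposition.

For \eqref{tri}, cut the sides of the geodesic triangle $u(o)u(x)u(y)$ at the points of contact with its inscribed circle.
At each vertex we get two segments of equal length $T$, making an angle $\theta$, whose far ends are a bounded distance apart.
Thus $\theta\cosh T\le C$.
Rotate one segment onto the other within the triangle.
The tangent directions sweep out a strip in $Y$ of area at most $C\theta\int_0^T\cosh t\,dt\le C$, and the two ends of this strip have bounded length.
After subtracting the images under $\Phi$ of the three strips, we are left with four loops of bounded length.
This proves \eqref{tri}.

Inequality \eqref{side} is clear when $|s|\le1$.
For parallel segments, there are $\eta$ and $L$ such that the following holds.
If $s$ is $\eta$-parallel, and $v$ is tangent to $s^*$ at a point $b$ at distance at least $L$ from its ends, then $v\in U$ and $\Phi(v)$ is at distance less than $r$ from $\pi_s(b)$ in $\partial\tM$.
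Indeed, by $(*)$ a sequence of counterexamples with $\eta\to0$ and $L\to\infty$ would, after translation, subconverge to a line $l$ and a direction tangent to $l^*$.
This would contradict the choice of $\Phi$.

The part of $Q(x,y)$ corresponding to these points $b$ therefore lies in $\partial\tM$.
It is homotopic there, along geodesics shorter than $r$, to the path $b\mapsto\pi_s(b)$ in $s$.
The ends of the latter path are a bounded distance along $s$ from $x$ and $y$.
So $s-Q(x,y)$ is the sum of a cycle bounding in $\partial\tM$ and at most two loops of bounded length.
This proves \eqref{side}.
\end{proof}

\section{Convergence theorem}
\begin{thm}
\label{converge}
Let $(G_n,\phi_n)$ be quasi-conformal deformations of $G$ such that
\begin{enumerate}
\item $w_{j,n}\len_{\phi_n}(\gamma_{j,n})$ is bounded for each $j\le p$, and
\item $\phi_n|G_P$ is bounded up to conjugacy for each component $P$ of $\partial_0\tM$.
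\end{enumerate}
Then $(G_n,\phi_n)$ has a subsequence converging in $AH(G)$.
\end{thm}

Fix a smooth triangulation of $M$ whose boundary triangles are geodesic.
Fix also a dual cell decomposition whose vertices miss all the $\gamma_{j,n}$.
Push $\gamma_{j,n}$ into the $1$-skeleton of $S_j$ without crossing the dual vertices.
This gives an edge loop $\bar\gamma_{j,n}$ with at most $C|\gamma_{j,n}|$ edges.
For large $n$ the curve $\gamma_{j,n}$ is $\eta_0$-parallel.
It is then non-trivial in $G$, and its lifts are disjoint properly embedded copies of $\R$.

Lift the triangulation to $\tM$.
For a finitely supported cochain $c$, let $\|c\|$ be the sum of the absolute values of its coefficients.
An edge loop $a$ which is non-trivial in $G$ has bi-infinite lifts $\tilde a$, indexed by $G/\langle a\rangle$.
For a $1$-cochain $c$ we put
\[
I(c,a)=\sum_{\tilde a}|c(\tilde a)| .
\]

\begin{lem}
\label{cochain}
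For each such loop $a$ there is a constant $C_a$ such that, for all large $n$ and all finitely supported integral $1$-cochains $c$ on $\tM$,
\[
I(c,a)\le C_a\Bigl(\|\delta c\|+\|c|_{\partial_0\tM}\|+\sum_{j\le p}w_{j,n}I(c,\bar\gamma_{j,n})\Bigr).
\]
\end{lem}

\begin{proof}
Denote the quantity in parentheses by $K$.
Let $\Sigma$ be the $2$-chain Poincar\'e dual to $c$, in which the cell dual to an edge $e$ has coefficient $c(e)$.
Write $\partial\Sigma=\alpha+\beta$, where $\beta$ is the part lying in $\partial_1\tM$.
Then $\alpha$ consists of $\|\delta c\|+\|c|_{\partial_0\tM}\|$ dual edges, and $\beta$ is a sum of loops and at most $\|\delta c\|$ arcs.
Up to sign, the algebraic intersection number of $\beta$ with a lift of $\gamma_{j,n}$ is the value of $c$ on the corresponding lift of $\bar\gamma_{j,n}$.

Put $\beta$ in general position.
If it crosses some lift of $\gamma_{j,n}$ with both signs, take two crossings of opposite sign which are consecutive along that lift.
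Cut $\beta$ there and reconnect it along the two sides of the segment between them.
This removes two crossings, creates none, and changes $\beta$ by a boundary in $\partial\tM$.
Repeat this as long as possible.
Then straighten all arcs and loops to geodesics, discarding the null-homotopic loops.
The resulting chain $\beta'$ differs from $\beta$ by a boundary in $\partial\tM$.
It has at most $\|\delta c\|$ arcs, and crosses the preimage of $\gamma_{j,n}$ at most $I(c,\bar\gamma_{j,n})$ times.

Let $\eta$ be as in Proposition \ref{fill}.
Since $\lambda_j$ has no atoms, the measures given by $w_{j,n}\gamma_{j,n}$ to geodesic segments of length at most $r$ converge uniformly to those given by $\lambda_j$.
So for large $n$, a geodesic segment or closed geodesic over $S_j$ with at most $\eta/(2w_{j,n})$ crossings is $\eta$-parallel.
By Lemma \ref{qg}, every loop of $\beta'$ has more crossings than this.
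Hence $\beta'$ can be cut into at most $CK$ segments which are $\eta$-parallel, and Proposition \ref{fill} gives
\[
A(\alpha+\beta')\le CK .
\]

Perturb $a$ to a smooth embedded loop in the interior of $M$, missing the dual $1$-skeleton.
Take a Thom form of this loop, supported in a thin tube which misses that skeleton and $\partial M$.
It lifts to closed $2$-forms $\omega_{\tilde a}$ with disjoint supports and uniformly bounded norms, and $\int_\Sigma\omega_{\tilde a}=\pm c(\tilde a)$.
Let $\Sigma'$ be any Lipschitz chain with boundary $\alpha+\beta'$.
After adding a chain in $\partial\tM$, the difference $\Sigma-\Sigma'$ is a cycle, and hence a boundary.
So $\int_{\Sigma'}\omega_{\tilde a}=\pm c(\tilde a)$ too.
Summing absolute values, we get $I(c,a)\le C_a\,A(\alpha+\beta')$, which proves the lemma.
\end{proof}

We next produce the cochains.
Let $\Delta\subset\H^3$ be an oriented totally geodesic disc of radius $1$, and let $dh$ be a Haar measure on $PSL_2\C$, suitably scaled.
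For a geodesic segment $e$ and a geodesic triangle $t$, we have the Crofton formulae
\begin{equation}
\label{crofton}
\int\#(e\cap h\Delta)\,dh=\len(e),\qquad
\int\#(t\cap h\partial\Delta)\,dh=b_0\,\mathrm{area}(t)\le\pi b_0,
\end{equation}
where $b_0$ is a universal constant.
They hold because the left-hand sides define invariant, locally finite measures on geodesics and on planes.

Let $\phi$ be a quasi-conformal deformation of $G$.
A $\phi$-equivariant map $F:\tM\to\H^3$ is called \emph{straight} if it is obtained from its values on the vertices by geodesic coning.
Since $\phi$ is faithful and discrete, $F$ is proper.
For almost every $h$, we can therefore define a \emph{finitely supported} integral $1$-cochain by the algebraic intersection number
\[
c_h(e)=F(e)\cdot h\Delta .
\]
Its coboundary is $\delta c_h(t)=\pm F(t)\cdot h\partial\Delta$.
Let $\mathcal D$ be a fundamental domain for the left action of $\phi(G)$ on $PSL_2\C$.

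\begin{lem}
\label{average}
With $C$ independent of $\phi$ and $F$, the following hold.
\begin{enumerate}
\item $\int_{\mathcal D}\|\delta c_h\|\,dh\le C$.
\item $\int_{\mathcal D}\|c_h|_{\partial_0\tM}\|\,dh\le\sum_e\len(F(e))$, where $e$ runs over one lift of each edge of $\partial_0M$.
\item If $a$ is a loop of $k$ edges which is non-trivial in $G$, then
\[
\Bigl|\int_{\mathcal D}I(c_h,a)\,dh-\len_\phi(a)\Bigr|\le Ck .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Summing an intersection count over a $G$-orbit of cells and integrating over $\mathcal D$ is the same as taking one cell and integrating over $PSL_2\C$.
So (1) and (2) follow from \eqref{crofton}.

For (3), join each path $F(\tilde a)$ equivariantly to the corresponding axis $\tilde a^*$ by a periodic strip with $k+1$ geodesic triangles in each period.
The intersection numbers of $h\Delta$ with $F(\tilde a)$ and with $\tilde a^*$ differ, up to sign, by the intersection number of $h\partial\Delta$ with the strip.
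Summed over $\tilde a$ and integrated over $\mathcal D$, the absolute values of these differences amount to at most $\pi b_0(k+1)$.
For almost every $h$, each axis meets $h\Delta$ at most once.
Hence $\int_{\mathcal D}\sum_{\tilde a}|\tilde a^*\cdot h\Delta|\,dh=\len_\phi(a)$ by \eqref{crofton}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converge}]
For each $j>p$, choose a component $P_j$ over $S_j$.
By hypothesis (2), there are points $o_{j,n}\in\H^3$ whose displacement under $\phi_n(g)$ is bounded for each $g\in G_{P_j}$.
Choose a fixed lift in $P_j$ of each vertex of $S_j$, send these lifts to $o_{j,n}$, and extend to a straight $\phi_n$-equivariant map $F_n$.
The edges of $\partial_0\tM$ then have images of bounded length.

Let $a$ be an edge loop which is non-trivial in $G$.
Apply Lemma \ref{cochain} to the cochains $c_h$ defined by $F_n$, and integrate over $\mathcal D$.
Lemma \ref{average} gives
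\[
\len_{\phi_n}(a)\le C'_a\Bigl(1+\sum_{j\le p}w_{j,n}\bigl(\len_{\phi_n}(\gamma_{j,n})+|\gamma_{j,n}|\bigr)\Bigr),
\]
with $C'_a$ independent of $n$.
The right-hand side is bounded by hypothesis (1), and (B) completes the proof.
\end{proof}

\section{Proof of the main theorem}
By the measurable Riemann mapping theorem, there is a deformation $(G_n,\phi_n)$ induced by a quasi-conformal map $q_n$ with two properties.
It is conformal on $\partial_0\tM$, and for each $j\le p$ the curve $\gamma_{j,n}$ is the core of an annulus of modulus $1$ in the new conformal structure on $S_j$.

Let $n$ be large, and let $\ell=\len_{\phi_n}(\gamma_{j,n})$.
Consider the quotient by $\phi_n(\gamma_{j,n})$ of the complement of its fixed points in $S^2_\infty$.
This is a flat torus of area $2\pi\ell$.
The annulus lifts to it, and there its core curves have length at least $\ell$.
The length--area inequality gives $\ell^2\le2\pi\ell$, so
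\begin{equation}
\label{short}
\len_{\phi_n}(\gamma_{j,n})\le2\pi .
\end{equation}
Moreover, the univalent maps on a component $P$ of $\partial_0\tM$ form a compact family modulo post-composition by M\"obius transformations.
So the representations $\phi_n|G_P$, which are given by conjugation by $q_n$, are bounded up to conjugacy.

Theorem \ref{converge} now applies.
After conjugating and passing to a subsequence, $\phi_n$ converges to a faithful discrete representation $\psi$ with image $\G$.
Put $N=\H^3/\G$, and let $\Psi:M\to N$ be the homotopy equivalence induced by a straight $\psi$-equivariant map $\tilde\Psi$.

\begin{lem}
\label{conf}
There is a $\psi$-equivariant conformal embedding $\partial_0\tM\to\Omega_\G$.
It identifies the $(S_j,m_j)$, $j>p$, with distinct components of $\Omega_\G/\G$.
\end{lem}

\begin{proof}
Choose three elements of $G$ whose images under $\psi$ have pairwise disjoint fixed point sets.
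On $\partial_0\tM$, the map $q_n$ omits the fixed points of their images under $\phi_n$.
By Montel's theorem a subsequence converges there to an equivariant holomorphic map $q$.
It is not constant on any component $P$, as $\psi(G_P)$ is non-elementary.
So it is injective by Hurwitz's theorem.
Its image is an open set on which $\G$ acts properly discontinuously, and hence lies in $\Omega_\G$.
Since the $S_j$ are closed, they map onto components.
\end{proof}

In the next two lemmas we fix $j\le p$ and write $S=S_j$ and $\gamma_n=\gamma_{j,n}$.

\begin{lem}
\label{unreal}
Let $\sigma$ be a hyperbolic metric on $S$.
No continuous map $(S,\sigma)\to N$ homotopic to $\Psi|S$ sends the leaves of $\lambda_j$ locally isometrically to geodesics.
In particular, $\lambda_j$ is unrealisable.
\end{lem}

\begin{proof}
Suppose that such a map exists.
Its lift is a bounded distance from that of $\Psi|S$, and changing the metric on $S$ moves leaves by a bounded amount.
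So $\tilde\Psi$ sends the leaves over $S$ to uniform quasi-geodesics.
Choose straight $\phi_n$-equivariant maps $\tilde\Psi_n$ converging to $\tilde\Psi$ on compact sets.
Recall that $\gamma_n$ converges to the support of $\lambda_j$ in the Hausdorff topology.
Hence, for any $L$ and all large $n$, the map $\tilde\Psi_n$ sends each segment of length $L$ in a lift of $\gamma_n$ to a quasi-geodesic with constants independent of $L$ and $n$.
By the local-to-global principle, $\len_{\phi_n}(\gamma_n)\ge|\gamma_n|/C$ for large $n$.
This contradicts \eqref{short}.
\end{proof}

\begin{lem}
\label{exit}
For large $n$, there is a pleated surface $f_n:(S,\sigma_n)\to N$ homotopic to $\Psi|S$ and realising $\gamma_n$.
These surfaces leave every compact subset of $N$, and $\len_\psi(\gamma_n)/|\gamma_n|\to0$.
\end{lem}

\begin{proof}
The maximal parabolic subgroups of $\G$ are cyclic, as $G$ contains no $\Z^2$, and they form finitely many conjugacy classes.
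Lemma \ref{proper}, applied with $a_n=\gamma_n$, shows that $\psi(\gamma_n)$ is loxodromic for large $n$.

Extend $\gamma_n$ to an ideal triangulation of $S$ by finitely many leaves spiralling onto $\gamma_n$.
These leaves do not cross $\gamma_n$, so they are $\eta_0$-parallel for large $n$, as in the proof of Lemma \ref{cochain}.
By Lemma \ref{qg}, a lift of such a leaf has two distinct endpoints in $\Lambda$.
They are the attracting fixed points of two conjugates $g_1,g_2$ of $\gamma_n^{\pm1}$.
The attracting fixed points of $\psi(g_1)$ and $\psi(g_2)$ are distinct as well, since otherwise $g_1$ and $g_2$ would have a common positive power.
Thus no ideal triangle degenerates, and straightening them gives $f_n$ in the usual way \cite[\S I.5.3]{CEG}.

For $x\in S$, a shortest essential loop at $x$ in the metric $\sigma_n$ is simple.
Its length is at most a constant $B$ depending only on the genus.
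Let $a_n(x)$ be the homotopic closed geodesic in the fixed metric.
The collar lemma for $\sigma_n$ gives
\begin{equation}
\label{collar}
i(a_n(x),\gamma_n)\le C\,\len_{\sigma_n}(\gamma_n)=C\,\len_\psi(\gamma_n).
\end{equation}
Also $\len_\psi(\gamma_n)\le C|\gamma_n|$, since $\Psi$ is Lipschitz.

Suppose that, along a subsequence, $f_n(x_n)$ stays in a compact set.
The curves $a_n(x_n)$ then represent only finitely many conjugacy classes in $G$, possibly including the trivial one.
By \eqref{collar} and Lemma \ref{proper}, the lengths $|a_n(x_n)|$ are bounded.
So we may assume that $a_n(x_n)$ is a fixed curve $a$.
Both $a$ and $\gamma_n/|\gamma_n|$ now have bounded $\sigma_n$-length.
No non-zero measured lamination has zero intersection number with both $a$ and $\lambda_j$, so $\sigma_n$ is bounded in the Teichm\"uller space by (C).
After isotopies and passage to a subsequence, the metrics $\sigma_n$ converge, and the maps $f_n$ converge by the Arzel\`a--Ascoli theorem.
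The limit map contradicts Lemma \ref{unreal}.

Hence the surfaces leave every compact set.
In particular, the distance $d_n$ from $\Psi(M)$ to the closed geodesic $f_n(\gamma_n)$ tends to $\infty$.
Projecting a lift of $\Psi(\gamma_n)$ to its axis gives $\len_\psi(\gamma_n)\le C|\gamma_n|/\cosh d_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In a geometrically finite manifold there is a compact set meeting every closed geodesic.
By Lemma \ref{exit}, $\G$ is therefore geometrically infinite.
Being a limit of points of $QH(G)$, the point $(\G,\psi)$ lies on the boundary of $QH(G)$.

By (D), $N$ is the interior of a compact manifold $M'$, which is (1).
We choose $M'$ so that the surfaces at infinity given by Lemma \ref{conf} are among its boundary components, and call them $T_j$ $(j>p)$.
By Lemma \ref{unreal}, any homeomorphism $f$ as in (2) satisfies (4).

If $G$ is free, then $M$ and $M'$ are handlebodies of the same genus, and $m=p=1$.
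Every automorphism of a free group is induced by a homeomorphism of the handlebody, as one checks on the Nielsen generators.
So (2) holds, while (3) and (5) are vacuous.

Assume from now on that $G$ is not free.
Let $f_{j,n}$, for $j\le p$, be the pleated surfaces of Lemma \ref{exit}.
After passing to a subsequence, they lie in a collar of a component $T_j$ of $\partial M'$ which is independent of $n$.
For any $n$, we may thus homotope $\Psi$ to a map $h:(M,\partial M)\to(M',\partial M')$ as follows.
For $j\le p$, the restriction $h|S_j$ is the projection of $f_{j,n}$ to $T_j$.
For $j>p$, it is the conformal map of Lemma \ref{conf}.

\smallskip
\emph{Step 1: each map $h|S_j:S_j\to T_j$ has non-zero degree.}
Let $H$ be the image of $\pi_1(S_j)$ in $G$, and let $M_H$ be the corresponding cover of $M$, to which $S_j$ lifts.
If the degree is zero, then $S_j$ is null-homologous in the cover of $T_j$ corresponding to $h_*\pi_1(S_j)$.
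That cover maps to the cover of $M'$ corresponding to $\psi(H)$, which is homotopy equivalent to $M_H$.
So the boundary component $S_j$ is null-homologous in $M_H$.
This forces $M_H$ to be compact with $\partial M_H=S_j$, and then $M_H=M$.
An irreducible manifold whose boundary is connected and carries its fundamental group is a handlebody, by the loop theorem.
This contradicts the assumption that $G$ is not free.

\smallskip
\emph{Step 2: no cusp of $N$ tends to the end facing $T_j$.}
For $j>p$, the injectivity radius tends to $\infty$ in this end.
Let $j\le p$, and suppose that there is such a cusp, with group generated by $\psi(g)$.
Take a proper ray which starts outside the collar of $T_j$ and goes straight out into the cusp.
By Step 1, each $f_{j,n}$ meets this ray, at a point $f_{j,n}(x_n)$ say.
By Lemma \ref{exit}, these points go arbitrarily deep into the cusp.
Loops of length at most $B$ based at them lie in the cusp for large $n$.
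So $a_n(x_n)$ is homotopic in $M$ to a power of $g$.
But \eqref{collar} and Lemma \ref{exit} give $i(a_n(x_n),\gamma_{j,n})/|\gamma_{j,n}|\to0$, contradicting Lemma \ref{proper}.

\smallskip
\emph{Step 3: the $T_j$ are distinct.}
Suppose that $T_j=T_k$ with $j\ne k$.
By Step 1, the images of $\pi_1(S_j)$ and $\pi_1(S_k)$ in $\pi_1(T_j)$ have finite index.
So there are components of $\Omega_G$ over $S_j$ and $S_k$ with commensurable stabilisers, and hence with the same frontier.
By (A), $M$ is a product $I$-bundle, and so $N\cong S_1\times\R$.
The closed geodesics $f_{1,n}(\gamma_{1,n})$ tend to the end facing $T_1=T_2$.
This end is thus not geometrically finite, and we must have $p=2$.
By Step 2 and (E), $i(\lambda_1,\lambda_2)=0$ when $S_1$ is identified with $S_2$.
The two supports are then homotopic, contrary to hypothesis.

\smallskip
\emph{Step 4: conclusion.}
For every component $T$ of $\partial M'$, the degree of $h$ is the sum of the degrees of the components of $\partial M$ mapped to $T$.
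By Steps 1 and 3, this degree is non-zero, and the $T_j$ are all the components of $\partial M'$.
A map of non-zero degree is injective on rational cohomology, so $\chi(S_j)\le\chi(T_j)$.
On the other hand,
\[
\chi(\partial M)=2\chi(M)=2\chi(M')=\chi(\partial M'),
\]
so $\chi(S_j)=\chi(T_j)<0$ for every $j$.
The same inequality, applied to the finite cover of $T_j$ corresponding to $h_*\pi_1(S_j)$, shows that this cover is trivial.
Since surface groups are Hopfian, $h|S_j$ is a homotopy equivalence.
We may therefore make it a homeomorphism by a homotopy, leaving it unchanged for $j>p$.

By (F), $h$ is now homotopic relative to the boundary to a homeomorphism $f$.
This gives (2), and Lemma \ref{conf} gives (3).
By Step 2, $N$ has no cusps.
For $j\le p$, the closed geodesics $f_{j,n}(\gamma_{j,n})$ tend to the end facing $f(S_j)=T_j$, so that end is geometrically infinite.
This gives (5).
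\end{proof}

\end{document}
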